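\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{Rainbow Hamilton Cycles in Random Geometric Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in $[0,1]^d$, where $d\ge2$, and join pairs of points in order of increasing distance until every point has two neighbors. Give the edges independent uniform colors from a set of size $\lceil(1+\eta)n\rceil$, where $\eta>0$ is fixed. Frieze and P\'erez-Gim\'enez proved that the resulting graph a.a.s.\ has a rainbow Hamilton cycle. We give a short proof of their theorem. We reroute an uncolored Hamilton cycle so that nearly all of it consists of long paths that span cliques, and then reorder each of these paths once.
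\end{abstract}

\section{Introduction}
A subgraph of an edge-colored graph is {\em rainbow} if its edges have pairwise distinct colors. This paper concerns rainbow Hamilton cycles in an $n$-vertex random graph whose edges receive independent uniform colors from $[q]$. We say that an event holds {\em asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

For the Erd\H{o}s--R\'enyi random graph, Cooper and Frieze~\cite{CF} showed that $O(n\log n)$ edges and $O(n)$ colors a.a.s.\ produce such a cycle. Frieze and Loh~\cite{FL} made both quantities asymptotically optimal, and Ferber and Krivelevich~\cite{FK} reached the exact threshold for Hamiltonicity with $(1+o(1))n$ colors.

Now fix $d\ge2$ and an $\ell_p$-norm $\|\cdot\|$ on $\R^d$ with $1<p\le\infty$, and write $\theta$ for the volume of its unit ball. Let $\cX$ consist of $n$ independent uniform points of $[0,1]^d$. In the random geometric graph $G_{\cX,r}$, two points of $\cX$ are adjacent when their distance is at most $r$. Its randomly $q$-colored version is denoted by $G_{\cX,r,q}$. Bal, Bennett, P\'erez-Gim\'enez and Pra{\l}at~\cite{BBPP} found rainbow Hamilton cycles at the threshold for Hamiltonicity when $q$ is a large constant multiple of $n$. Frieze and P\'erez-Gim\'enez~\cite{FP} then showed that any constant greater than $1$ will do. Our purpose is to give a simpler proof of their results.

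\begin{theorem}[\cite{FP}]\label{th1}
Fix $\eta>0$ and put $q=\lceil(1+\eta)n\rceil$. If
\begin{equation}\label{defr}
\theta nr^d=2^{d-2}\bigl((2/d)\log n+(4-d-2/d)\log\log n+f\bigr)
\qquad\text{with } f=f(n)\to\infty,
\end{equation}
then a.a.s.\ there is a rainbow Hamilton cycle in $G_{\cX,r,q}$.
\end{theorem}

The main theorem is the hitting-time form of this statement. Write $\hat r$ for the least $r$ at which every vertex of $G_{\cX,r}$ has degree at least $2$.

\begin{theorem}[\cite{FP}]\label{th2}
Fix $\eta>0$ and put $q=\lceil(1+\eta)n\rceil$. A.a.s.\ there is a rainbow Hamilton cycle in $G_{\cX,\hat r,q}$.
\end{theorem}

Besides the inequalities of Markov and Chernoff, we use three standard results, none of which involves colors. Define $r_0$ by $\theta nr_0^d=(2^{d-1}/d)\log n$.
\begin{enumerate}[{\bf F1}]
\item We have $\hat r/r_0\to1$ in probability, and a.a.s.\ $\hat r\le r$ for $r$ as in~\eqref{defr} (Penrose~\cite[Theorem~8.4]{Pen}).
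\item A.a.s.\ $G_{\cX,\hat r}$ is Hamiltonian (Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW} and M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW}, together with~\cite[Theorem~13.17]{Pen}).
\item A $\kappa$-connected graph with no independent set of size $\kappa$ is {\em Hamilton-connected}, that is, any two of its vertices are the ends of a Hamilton path (Chv\'atal and Erd\H{o}s~\cite[Theorem~3]{CE}).
\end{enumerate}
If all pairs of points are colored in advance, then {\bf F1} shows that Theorem~\ref{th2} implies Theorem~\ref{th1}. It therefore suffices to prove Theorem~\ref{th2}.

\paragraph{Proof sketch.}
We divide the cube into small cells and take a Hamilton cycle with as few edges between cells as possible. Almost all of these edges can be replaced by local detours through cells that contain many points. The outcome is a Hamilton cycle which, apart from $o(\sqrt n)$ edges, is made of long paths that span cliques. The exceptional edges are a.a.s.\ rainbow, and the interior of each path can be reordered freely.

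To choose the orders, we set aside a reserve of colors. The few cliques in which the reserve is poorly represented are treated first, while almost all colors are still unused. Every other clique tries to manage with unused colors outside the reserve, and draws on the reserve only if it cannot. This happens so rarely that the reserve stays almost intact, and no choice is ever revised. Section~\ref{sec:struc} contains the lemmas and Section~\ref{sec:build} the construction.

\paragraph{Relation to earlier proofs.}
The proof in~\cite{FP} grows a cycle along a spanning tree of the giant component of dense cells. It allows color repetitions and removes them by a recursive procedure, and it has further stages for sparse cells, non-rainbow cells and points cut off from the giant component. Its geometric input is a series of lemmas from~\cite{BBPP}, adapted from the proof of {\bf F2}. We need only the statement of {\bf F2}. We use no lemma of~\cite{FP} or~\cite{BBPP}, and we do without the giant component, the patching of cycles and the recursive repair.

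Several of our ideas are borrowed. The tessellation, the counting of sparse cells near each face of the cube, and the use of disjoint orthants of sparse cells come from~\cite{DMP,BBKMW,MPW,BBPP}. The exchange that limits the number of edges between two cells is known from algorithms for unit disk graphs~\cite{IK,FLPSZ}. From~\cite{FP} we take the comparison between the edges of a clique that have unused colors and a binomial random graph. Setting colors aside and treating exceptional parts first are familiar from~\cite{FL,FK}.

\paragraph{Note about $d$ and $p$.}
The assumption $d\ge2$ is essential in the last step of the proof of Lemma~\ref{detour}. The assumption $p>1$ enters only through {\bf F1} and {\bf F2}. For any $1\le p\le\infty$, the proof applies to every radius that is determined by $\cX$, is asymptotic to $r_0$ in probability, and a.a.s.\ gives a Hamiltonian graph.

\section{Notation and structural lemmas}\label{sec:struc}
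Write $G=G_{\cX,\hat r}$ and $Q=[q]$. We assume throughout that $n$ is large. Constants, including those in asymptotic notation, may depend on $d$, $p$ and $\eta$. Set
\[
k=\lceil(\log n)^{2/3}\rceil\qquad\text{and}\qquad\lambda=(\log n)^{3/4}.
\]

For an integer $M$, let
\[
B=\{z\in\Z^d:\ z_1,\ldots,z_d\ge1,\ \|z\|\le M\}\qquad\text{and}\qquad b=|B|.
\]
Since $b/M^d\to2^{-d}\theta$ as $M\to\infty$, we can fix a constant $M\ge d+3$ with $b>\frac23\,2^{-d}\theta(M+d+1)^d$. Put $m=\lceil(M+d+1)/r_0\rceil$. Then $m^d=\Theta(n/\log n)$ and
\begin{equation}\label{mean}
\frac{bn}{m^d}\ge\frac{\log n}{3d}.
\end{equation}
Divide $[0,1]^d$ into cubic {\em cells} of side $1/m$, and identify the cells with the elements of $[m]^d$ in the natural way. Two cells $x,y$, possibly equal, are {\em close} if $\|x-y\|\le M$. By {\bf F1}, a.a.s.\ $M+d\le m\hat r\le2M-1$. In that case the triangle inequality gives the following properties.
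\begin{enumerate}[{\bf P1}]
\item If $x$ and $y$ are close, then the vertices in these two cells form a clique of $G$.
\item If an edge of $G$ has its ends in cells $x$ and $y$, then $\|x-y\|_\infty\le2M$.
\end{enumerate}

Call a cell {\em dense} if it contains at least $\lambda$ points of $\cX$, and {\em sparse} if it does not. Define the constants $D=d2^db$ and $L=(D+2)M$. For a cell $x$, let
\[
W(x)=\{y\in[m]^d:\ \|y-x\|_\infty\le L\}\qquad\text{and}\qquad j(x)=|\{a\in[d]:\ L<x_a\le m-L\}|.
\]
We say that $x$ is {\em bad} if the box $W(x)$ contains at least $2^{j(x)}b$ sparse cells, and {\em good} otherwise.

\begin{lemma}\label{fewbad}
A.a.s.\ the number of bad cells is at most $n^{2/5}$.
\end{lemma}
\begin{proof}
Fix $0\le j\le d$ and put $h=2^jb$. The number of points in $h$ given cells is binomial with mean $\mu=hn/m^d=\Theta(\log n)$. By~\eqref{mean}, the probability that all these cells are sparse is at most
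\[
\sum_{0\le i\le h\lambda}\mu^i(1-\mu/n)^{n-i}\le e^{-\mu+O(\lambda\log\log n)}\le n^{-2^j/(3d)+o(1)}.
\]
There are $O(m^j)=O(n^{j/d})$ cells $x$ with $j(x)=j$, and for each of them there are $O(1)$ ways to choose $h$ cells in $W(x)$. Since $2^j\ge2j$, the expected number of bad cells is at most
\[
\sum_{j=0}^d n^{j/d-2j/(3d)+o(1)}=n^{1/3+o(1)}.
\]
The lemma follows from Markov's inequality.
\end{proof}

A {\em detour} from a cell $x$ to a cell $y$ is a nonempty sequence $z^1,\ldots,z^h$ of distinct dense cells such that consecutive terms of $x,z^1,\ldots,z^h,y$ are close. The cells $x$ and $y$ may be equal, and they need not be dense.

\begin{lemma}\label{detour}
If $x$ is a good cell and $y$ is a cell with $\|x-y\|_\infty\le2M$, then $W(x)$ contains a detour from $x$ to $y$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of sparse cells in $W(x)$, so that $|Z|<2^{j(x)}b$. Call a cell $w\in W(x)$ {\em clear} if $w_a\ne z_a$ for all $z\in Z$ and all $a\in[d]$. We first walk from $y$ to a clear cell.

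As $m\ge2L$, at least $2^{j(x)}$ sign vectors $\sigma\in\{-1,1\}^d$ satisfy $x+L\sigma\in[m]^d$. For each of them, let $B_\sigma=\{(\sigma_1z_1,\ldots,\sigma_dz_d):z\in B\}$. Starting at $y$, try to make $D$ steps, each from the current cell $w$ to a dense cell of $w+B_\sigma$. Every candidate for a step has its $a$th coordinate between $y_a$ and $x_a+L\sigma_a$ for all $a$, so it belongs to $W(x)$. Hence, if the walk halts early, then $Z$ has at least $b$ cells in the open orthant
\[
\{w:\ \sigma_a(w_a-y_a)>0\text{ for all }a\in[d]\}.
\]
These orthants are disjoint and $|Z|<2^{j(x)}b$, so one of the walks makes all $D$ steps. Every coordinate is strictly monotone along this walk. Thus at most $d|Z|<D$ of its steps end in a cell that is not clear, and some step ends in a clear cell $y'$. The same argument with $x$ in place of $y$ gives a walk from $x$ to a clear cell $x'$.

Now go from $x'$ to $y'$ by unit steps, correcting the coordinates one after another. This route stays in the box $W(x)$. Since $d\ge2$, each cell on it agrees with $x'$ or $y'$ in some coordinate, and so is not in $Z$. Join the three walks, omit the initial term $x$ and the final term $y$, and erase loops. What remains is a detour.
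\end{proof}

We end the section with a lemma about a single randomly colored clique. Put
\[
\rho=\frac{\eta}{5(1+\eta)}\qquad\text{and}\qquad t=\lfloor\rho^2k/4\rfloor,
\]
and note that $q-n\ge5\rho q$. A graph is {\em robust} if it is Hamilton-connected after the deletion of any set of at most $t$ edges.

Let $K$ be an edge-colored complete graph whose edges are listed in a fixed order. For $A\subseteq Q$, let $K(A)$ be the spanning subgraph formed by the edges whose color lies in $A$ and appears on no earlier edge of $K$. Then $K(A)$ is rainbow, and $K(A\cap A')=K(A)\cap K(A')$.

\begin{lemma}\label{clique}
There is a constant $c>0$ with the following property. Let $K$ be a complete graph on $s$ vertices, $k<s\le2k$, whose edges have independent uniform colors from $Q$. Let $A,S\subseteq Q$ be fixed sets.
\begin{enumerate}[(a)]
\item If $|A|\ge2\rho q$, then $K(A)$ is robust with probability at least $1-e^{-2ck}$.
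\item If $|S|\le e^{-ck}n$, then the probability that $K(Q\setminus S)$ misses more than $t$ edges of $K$ is at most $n^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $K$ has at most $2k^2$ edges. We reveal their colors in order.

(a) Whatever the earlier colors are, the next edge belongs to $K(A)$ with probability at least $(|A|-2k^2)/q\ge\rho$. So $K(A)$ can be coupled to contain the binomial random graph $G_{s,\rho}$. By Chernoff's bound, the probability that $G_{s,\rho}$ has two vertices with fewer than $3t$ common neighbors, or has an independent set of size $t$, is at most
\[
s^2\,\Prob\bigl(\Bin(s-2,\rho^2)<3t\bigr)+2^s(1-\rho)^{\binom t2}\le e^{-2ck}
\]
for a suitable constant $c>0$. Suppose that neither happens, and delete at most $t$ edges. Any two vertices keep at least $2t$ common neighbors, so the remaining graph is $2t$-connected. It has no independent set of size $2t$, since discarding one end of each deleted edge from such a set would leave an independent set of size at least $t$ in $G_{s,\rho}$. By {\bf F3}, it is Hamilton-connected.

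(b) Whatever the earlier colors are, the next edge is missing from $K(Q\setminus S)$ with probability at most $(|S|+2k^2)/q\le2e^{-ck}$. A union bound over sets of $t$ edges shows that the probability in question is at most $(4k^2e^{-ck})^t=e^{-\Omega(k^2)}$. This is at most $n^{-2}$, because $k^2\ge(\log n)^{4/3}$.
\end{proof}

Adding edges preserves robustness, so part~(a) shows in particular that $K$ itself is robust.

\section{Construction of the rainbow Hamilton cycle}\label{sec:build}
We first expose the points and find a Hamilton cycle of a convenient shape. Only then do we look at the colors.

\subsection{A cycle of cliques}
\begin{lemma}\label{arcs}
A.a.s.\ $G$ has a Hamilton cycle that is a union of edge-disjoint paths, called {\em arcs}, such that
\begin{enumerate}[(a)]
\item every arc has fewer than $2k$ edges, and its vertices form a clique of $G$;
\item only $O(n^{2/5})$ arcs have fewer than $k$ edges.
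\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that {\bf P1}, {\bf P2} and the conclusion of Lemma~\ref{fewbad} hold, that no cell contains all the points, and, by {\bf F2}, that $G$ is Hamiltonian. The rest of the proof is deterministic.

An edge is {\em crossing} if its ends lie in different cells. Choose a Hamilton cycle $H_0$ with the fewest crossing edges, and orient it. For distinct cells $x$ and $y$, at most one edge of $H_0$ is directed from $x$ to $y$. Indeed, if $uv$ and $u'v'$ were two such edges, then replacing them by $uu'$ and $vv'$ would give a Hamilton cycle with fewer crossing edges. Call a vertex an {\em anchor} if it is an end of a crossing edge of $H_0$. By {\bf P2}, each cell contains $O(1)$ anchors.

List the anchors as $u_1,\ldots,u_g$ in their order on $H_0$, with indices modulo $g$, and let $C_i$ be the cell of $u_i$. There are at least two crossing edges in $H_0$, so $g\ge3$. The part of $H_0$ from $u_i$ to $u_{i+1}$ either is a single crossing edge or lies within one cell. Consequently $u_1u_2\cdots u_gu_1$ is a cycle of $G$, and
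\begin{equation}\label{home}
\text{every cell $C$ containing a non-anchor satisfies $C=C_i=C_{i+1}$ for some $i$.}
\end{equation}
We insert the non-anchors into this shorter cycle in two rounds.

In the first round we consider each $i$ in turn. If $C_i$ is bad, we keep the edge $u_iu_{i+1}$ as an arc by itself. This happens $O(n^{2/5})$ times. If $C_i$ is good, then {\bf P2} and Lemma~\ref{detour} give a detour $z^1,\ldots,z^h$ from $C_i$ to $C_{i+1}$ inside $W(C_i)$. Replace $u_iu_{i+1}$ by a path that leaves $u_i$, visits a batch of $2k$ unused non-anchors in each of $z^1,\ldots,z^h$ in this order, and ends at $u_{i+1}$. Divide this path into arcs at the $k$th vertex of every batch. Each of these arcs has at least $k$ edges and lies in two close cells, so its vertices form a clique by {\bf P1}. A given dense cell belongs to $W(C_i)$ for only $O(1)$ indices $i$. It is therefore asked for $O(k)=o(\lambda)$ non-anchors in total, and never runs out.

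In the second round we consider each cell $C$ that still has unused vertices. Choose $i$ as in~\eqref{home}, and insert all these vertices immediately after $u_i$. Whether $C$ is good or bad, the arc starting at $u_i$ lay in the union of $C$ and a cell close to $C$. It still does, so its vertices still form a clique.

The cycle now covers $\cX$. Finally, divide each arc with at least $2k$ edges into arcs with between $k$ and $2k-1$ edges.
\end{proof}

\subsection{Rainbow paths in the cliques}
Condition on a point set $\cX$ for which the conclusion of Lemma~\ref{arcs} holds, and fix the cycle and its arcs. From now on, only the colors are random.

Let $F$ be the set of edges in arcs with fewer than $k$ edges. Then $|F|=O(kn^{2/5})$, so $F$ fails to be rainbow with probability at most $|F|^2/q=o(1)$. The other arcs span complete subgraphs $K_1,\ldots,K_N$ of $G$, which we call {\em blocks}. Here $N\le n/k$, and each block has more than $k$ and at most $2k$ vertices. Two arcs share at most one vertex, so the sets $F,E(K_1),\ldots,E(K_N)$ are disjoint and are colored independently. Fix an order on the edges of each block.

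A {\em traversal} of a block is a Hamilton path of that block with the same ends as its arc. Any choice of one traversal per block, together with $F$, forms a Hamilton cycle of $G$.

Fix a {\em reserve} $R\subseteq Q$ of $\lceil2\rho q\rceil$ colors. Call $K_i$ {\em strong} if $K_i(R)$ is robust, and {\em weak} otherwise. The following procedure selects the traversals. It maintains the set $U$ of colors in use, and a subset $S\subseteq U$ that serves only for the analysis.

\paragraph{Procedure {\tt Select}:}
Initially, both $U$ and $S$ are the set of colors on $F$.
\begin{enumerate}
\item Treat the weak blocks in order of index. For a weak block $K_i$, select a traversal in $K_i(Q\setminus U)$, and add its colors to both $U$ and $S$.
\item Then treat the strong blocks in order of index. For a strong block $K_i$, select a traversal in $K_i(Q\setminus(U\cup R))$ if there is one, and add its colors to $U$. If there is none, call $K_i$ {\em unlucky}, select a traversal in $K_i(R\setminus U)$, and add its colors to both $U$ and $S$.
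\end{enumerate}
When several traversals are available, take the first in some order fixed in advance. If a weak or unlucky block has no traversal of the required kind, call it {\em stuck} and move on without selecting one.

\medskip
Every selected traversal is rainbow and avoids all colors used before it. So if $F$ is rainbow and no block is stuck, we obtain a rainbow Hamilton cycle. It remains to show that a.a.s.\ no block is stuck.

\begin{claim}\label{cl1}
If $K_i(Q\setminus S)$ misses at most $t$ edges of $K_i$ when the turn of $K_i$ comes, then $K_i$ is not stuck.
\end{claim}
\begin{proof}
During step~1 we have $U=S$. Thus, if $K_i$ is weak, then $K_i(Q\setminus U)$ arises from the robust graph $K_i$ by deleting at most $t$ edges. At all times we have $U\cap R=S\cap R$. Thus, if $K_i$ is strong, then $K_i(R\setminus U)=K_i(R)\cap K_i(Q\setminus S)$ arises from the robust graph $K_i(R)$ by deleting at most $t$ edges. In both cases the graph is Hamilton-connected, and so contains a traversal.
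\end{proof}

\begin{claim}\label{cl2}
Each block $K_i$ is weak or unlucky with probability at most $2e^{-2ck}$. The probability that $K_i$ is stuck and $|S|\le e^{-ck}n$ at its turn is at most $2n^{-2}$.
\end{claim}
\begin{proof}
Condition on the colors of all edges outside $K_i$. The colors in $K_i$ remain independent and uniform. Before the turn of $K_i$, the procedure uses nothing about these colors except whether $K_i$ is weak or strong. Hence there are two {\em fixed} pairs $(U',S')$ and $(U'',S'')$ such that, at the turn of $K_i$, the pair $(U,S)$ equals the first if $K_i$ is weak and the second if $K_i$ is strong. We apply Lemma~\ref{clique} to these fixed sets, without conditioning on which case occurs.

If $K_i$ is weak or unlucky, then one of $K_i(R)$ and $K_i(Q\setminus(U''\cup R))$ is not robust. The set $F$ and the selected traversals have at most $n$ edges in all, so $|U''|\le n$ and
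\[
|Q\setminus(U''\cup R)|\ge q-n-|R|\ge3\rho q-1\ge2\rho q.
\]
The first assertion now follows from Lemma~\ref{clique}(a). The second follows from Claim~\ref{cl1} and Lemma~\ref{clique}(b), applied to those of $S'$ and $S''$ that have size at most $e^{-ck}n$.
\end{proof}

Only weak and unlucky blocks add colors to $S$, and each adds fewer than $2k$. By Claim~\ref{cl2}, the expected final size of $S$ is at most
\[
|F|+2k\cdot\frac nk\cdot2e^{-2ck}=O(kn^{2/5})+4e^{-2ck}n=o(e^{-ck}n),
\]
where we used that $k\to\infty$ and $e^{ck}=n^{o(1)}$. By Markov's inequality, a.a.s.\ $|S|\le e^{-ck}n$ throughout the procedure. The second assertion of Claim~\ref{cl2} then shows that some block is stuck with probability at most $o(1)+2Nn^{-2}=o(1)$. All these bounds are uniform in the point set on which we conditioned, and Theorem~\ref{th2} follows. \qed

\end{document}
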